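# Stein variational gradient descent beats Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known guarantee for Stein variational gradient descent (SVGD) with $N$ particles is a kernel Stein discrepancy of order $N^{-1/2}$, the same as for independent samples from the target. We prove that SVGD does better. On the $d$-dimensional torus, for any smooth positive target and a Sobolev kernel of sufficiently high order $s$, the unmodified algorithm with constant step size reaches discrepancy $N^{-a}$ for every $a<(s-1)/(9d+16)$. The initial particles may be drawn from any law of finite relative entropy. No $N$ points can do better than order $N^{-(s-1)/d}$. For the Gaussian kernel on $\mathbb R^d$, we obtain the rate $N^{-1}$ up to logarithms, both for limits of the unmodified algorithm and, in finite time, for the algorithm with occasional tiny perturbations.

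## 1. Introduction

Let $\pi\propto e^{-V}$ be a probability density on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ or on $\mathbb R^d$. Let $k$ be a positive definite kernel, and let $\mathcal H$ be its reproducing kernel Hilbert space of vector fields, with norm $\|\cdot\|$. The Stein operator is $\mathcal Sw=\operatorname{div}w-\nabla V\cdot w$. For a measure $\mu$, define
$$
v_\mu=\int[\nabla_2k(\cdot,y)-k(\cdot,y)\nabla V(y)]\,d\mu(y),
\qquad\text{so that}\qquad \langle v_\mu,w\rangle=\mu(\mathcal Sw).\tag{1}
$$
Then $v_\pi=0$, and $\kappa(\mu)=\|v_\mu\|$ is the *kernel Stein discrepancy*.

For a configuration $x=(x_1,\dots,x_N)$, put $\mu_x=N^{-1}\sum_i\delta_{x_i}$ and $\kappa(x)=\kappa(\mu_x)$. SVGD [1] is the iteration
$$
x_i(t+1)=x_i(t)+h\,v_t(x_i(t)),\qquad v_t=v_{\mu_{x(t)}}.\tag{2}
$$
We write $\kappa_t=\|v_t\|$.

Independent samples from $\pi$ have $\mathbb E\kappa^2=c/N$. A main reason to pay for interacting particles is the hope that they represent $\pi$ better than this.

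### Previous results

For infinitely many particles, the average of $\kappa_t^2$ up to time $T$ is $O(1/T)$ [2, 3]. Chewi, Le Gouic, Lu, Maunu and Rigollet [4] proved exponential convergence of idealized versions of this flow. They observed that ordinary kernels have no spectral gap, so that finer spectral information is needed. Later mean-field results include exponential convergence for special kernels [5] and local polynomial rates for Riesz kernels on the torus [6].

For finite $N$, Shi and Mackey [7] obtained the rate $(\log\log N)^{-1/2}$. The best known rate is due to Banerjee, Balasubramanian and Ghosal [8]. In continuous time, with initial joint law $P_0$, they proved
$$
\frac1T\int_0^T\mathbb E\kappa_t^2\,dt\le
\frac{\mathrm{KL}(P_0\,\|\,\pi^{\otimes N})}{NT}+\frac CN.\tag{3}
$$
They also proved a discrete-time version with polynomially small steps. They describe the resulting rate $N^{-1/2}$ as presumably optimal. Subsequent work on propagation of chaos and on modified algorithms [9–11] does not go below it.

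Xu, Korba and Slepčev [12] observed faster rates numerically. They proved such rates for optimal point configurations, but not for the output of SVGD.

### New results

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Theorem 1 (unmodified SVGD).** Let $V\in C^\infty(\mathbb T^d)$ and $k(x,y)=K(x-y)$, where $K$ is real and even and
$$\widehat K(\xi)\asymp\langle\xi\rangle^{-2s},\qquad s\ge 2d+5.$$
There is $h_0=h_0(V,K)>0$ with the following property. Fix
$$0<h\le h_0,\qquad 0<a<\frac{s-1}{9d+16},\qquad B>0,$$
and put $T=\lceil N^{2a}/h\rceil$. For all sufficiently large $N$,
$$
\frac1T\sum_{t<T}\kappa_t^2\le 3B\,N^{-2a}\tag{4}
$$
for all initial configurations outside a set of $\pi^{\otimes N}$-measure at most $e^{-BN}$.

Consequently, if the initial particles are independent with law $\mu_0$ and $\mathrm{KL}(\mu_0\|\pi)<B$, then (4) holds with probability tending to one. If $d\mu_0/d\pi\le e^{B-1}$, it holds with probability at least $1-e^{-N}$.

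Periodic Matérn kernels satisfy the hypothesis. The rate beats Monte Carlo once $s>9d/2+9$, and any polynomial rate is attained by a suitable fixed kernel. Bound (4) concerns individual $N$-point configurations: it gives $\kappa_t=O(N^{-a})$ for 99% of the iterates, and in particular for the best iterate, which is computable.

Here $\kappa(\mu)\asymp\|\mu-\pi\|_{H^{1-s}}$ by Lemma 5. This is the worst-case integration error over the unit ball of $H^{s-1}$.

Every configuration has $\kappa\gtrsim N^{-(s-1)/d}$. To see this, divide the torus into $n^d$ equal cubes with $2N\le n^d\lesssim N$, and let $g$ be a sum of rescaled bumps of height one, one in each empty cube. Then $\mu_x(g)=0$, $\pi(g)\gtrsim1$ and $\|g\|_{H^{s-1}}\lesssim n^{s-1}$. So the exponent in Theorem 1 is optimal up to a universal factor.

The other two theorems concern the following setting.

**Setting (G).** On $\mathbb R^d$, let $k(x,y)=e^{-|x-y|^2/(2\sigma^2)}$. Let $V\in C^2$ have bounded Hessian and satisfy $p\cdot\nabla V(p)\ge\alpha|p|^2-C$ for some $\alpha>0$. Fix a sufficiently large $C_0$ and put $\Lambda=C_0\sqrt{\log N}$. The particles start in the closed ball $\mathbb B_\Lambda$ of radius $\Lambda$, and $0<h\le c_0/\Lambda$ for a sufficiently small constant $c_0$. We take $N$ sufficiently large.

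**Theorem 2 (Gaussian kernel, finite time).** In Setting (G), fix $\gamma\ge3$ and put $\varepsilon=N^{-\gamma}$. Run (2), adding independent uniform noise on $[-\varepsilon,\varepsilon]^d$ to every particle at the start, and again whenever the sum of $h\kappa_t$ since the last perturbation reaches a small constant $c_1=c_1(d,\sigma)$. Put $T=\lceil N^2/h\rceil$. For every initial configuration in $\mathbb B_\Lambda^N$, with probability at least $1-e^{-N}$,
$$
\frac1T\sum_{t<T}\kappa_t^2\le C\,\frac{(\log N)^{3d+2}}{N^2}.
$$

A result for every initial configuration requires some perturbation, since (2) never separates coincident particles.

**Theorem 3 (Gaussian kernel, limits).** In Setting (G), for Lebesgue-almost every initial configuration, if the unmodified iteration (2) converges, then its limit $x$ satisfies
$$\kappa(x)\le C(\log N)^{d+1}/N.$$

**Scope.** The constants depend on the dimension, the target and the kernel. We do not prove a last-iterate version of (4). Our only result for unmodified SVGD on $\mathbb R^d$ is the conditional Theorem 3.

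### The idea

The term $C/N$ in (3) arises because the dependence of $v_t$ on the particles contracts volume in configuration space. This contraction is real, but it is concentrated in a few directions, which correspond to low-frequency moments of the empirical measure.

We divide time into long blocks. Once the low moments at the start of a block are specified, the evolution over the block is close to an injective map that loses only a factor of two to this contraction. We then take a union bound over the possible moments. Its cost depends on the number of blocks, which is far smaller than the elapsed time.

The use of configuration-space volume follows [8]. The energy estimates are related to the linearized analyses in [6, 13]. The reduction to low moments is in the spirit of the determining modes of Foias and Prodi.

**Notation.** Constants never depend on $N$. On configurations we use the normalized distance
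$$\operatorname{dist}(x,y)^2=N^{-1}\sum_i|x_i-y_i|^2,$$
with the torus distance where appropriate, and the corresponding normalized inner product on $\mathbb R^{Nd}$.

## 2. Discrepancy and Jacobians

For an orientation-preserving diffeomorphism $\mathrm{id}+U$, let
$$
j_U(p)=\log\det(I+\nabla U(p))-V(p+U(p))+V(p)
$$
be its log-Jacobian relative to $\pi$. The next lemma is the computation behind the usual descent lemma [2, 3].

**Lemma 4.** Suppose $h$ and all $h\kappa_t$, $t<b$, are below a small constant. Put
$$\mathrm{id}+U=(\mathrm{id}+hv_{b-1})\circ\dots\circ(\mathrm{id}+hv_0).$$
Then
$$
\sum_i j_U(x_i(0))\ge\frac N2\sum_{t<b}h\kappa_t^2.
$$

*Proof.* In both settings $\|v_t\|_{C^1}\lesssim\kappa_t$ and $\nabla^2V$ is bounded. Taylor's formula gives $j_{hv_t}\ge h\mathcal Sv_t-Ch^2\kappa_t^2$. By (1), the average of $\mathcal Sv_t$ over the particles at time $t$ is $\kappa_t^2$. Log-Jacobians add under composition. ∎

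## 3. Proof of Theorem 1

Put
$$m=s-1,\qquad q=4d+8,\qquad r=d+2,$$
so that $2m\ge q$. The norm of $\mathcal H$ is equivalent to the $H^s$ norm and dominates the $C^3$ norm. Let $\kappa_*<\infty$ be the supremum of $\kappa$ over probability measures. Let $\mathcal V$ be the space of fields $v_f$, where $f$ is a finite signed measure of mass zero. It contains $v_\mu=v_{\mu-\pi}$ for every probability measure $\mu$.

### 3.1 Norms

**Lemma 5.** For $f$ of mass zero,
$$
\|v_f\|\asymp\|f\|_{H^{-m}},\qquad
\|v_f\|_{H^1}\lesssim\|\mathcal Sv_f\|_{L^2(\pi)}.
$$

*Proof.* We have
$$v_f=-K*(\nabla f+f\nabla V)=-K*(\pi\nabla(f/\pi)).$$
Multiplication by $\pi$ is an isomorphism of every Sobolev space. Hence $\|v_f\|\asymp\|f/\pi-c\|_{H^{-m}}$, where $c$ is the Lebesgue mean of $f/\pi$. Since $f$ has mass zero, $c=-\int(f/\pi-c)\,\pi$, and so $|c|\lesssim\|f/\pi-c\|_{H^{-m}}$. This proves the first claim.

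Next write
$$Qf:=\mathcal Sv_f=-\Delta K*f+Q'f.$$
The operator $Q'$ is bounded from $H^\tau$ to $H^{\tau+2s-1}$ for every $\tau$. The multiplier of $-\Delta K*$ is comparable to $\langle\xi\rangle^{2-2s}$ for $\xi\ne0$. Thus, for distributions of mass zero,
$$
\|f\|_{H^{2-2s}}\lesssim\|Qf\|_{L^2}+\|f\|_{H^{1-2s}}.\tag{5}
$$
If $Qf=0$, the equation $\Delta K*f=Q'f$ improves the regularity of $f$ by one derivative, so by iteration $f$ is smooth. Then $\|v_f\|^2=\int f\,Qf=0$, and $f=0$.

We may therefore drop the last term of (5). Otherwise there would be unit vectors $f_n\in H^{2-2s}$ of mass zero with $Qf_n\to0$ in $L^2$. A subsequence converges in $H^{1-2s}$, and by (5) also in $H^{2-2s}$. Its limit would be a nonzero element of the kernel of $Q$.

Finally, $\|v_f\|_{H^1}\lesssim\|f\|_{H^{2-2s}}$, which gives the second claim. ∎

For a frequency scale $R\ge1$ and $u\in\mathcal V$, define
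$$
[u]^2=\|\mathcal Su\|_{L^2(\pi)}^2+R^{-2m}\|u\|^2,
\qquad \rho=R^{q-2m}\le1.
$$
All constants below are independent of $R$ and $h$.

For $1\le\tau\le s$ we have $\langle\xi\rangle^\tau\le R^{\tau-1}(\langle\xi\rangle+R^{-m}\langle\xi\rangle^s)$. Lemma 5 and Sobolev embedding give
$$
\|u\|_{H^\tau}\lesssim R^{\tau-1}[u]\quad(1\le\tau\le s),
\qquad
\|u\|_{C^j}\lesssim R^{j+(d-1)/2}[u]\quad(0\le j\le3).\tag{6}
$$

### 3.2 One step

**Lemma 6.** Let $\nu$ be a probability measure and let $v,v'\in\mathcal V$. Suppose that $\kappa(\nu)$, $\|v\|$ and $\|v'\|$ are at most $2\kappa_*R^{-m}$. Put $u=v-v'$, and define $Y\in\mathcal H$ by
$$
\langle Y,w\rangle=\nu\big((\mathcal Sw)\circ(\mathrm{id}+hv)-(\mathcal Sw)\circ(\mathrm{id}+hv')\big).
$$
If $h$ is below a small constant, then
$$
2\langle Y,u\rangle+2\|Y\|^2\le-h[u]^2+Ch\rho\|u\|^2.
$$

*Proof.* Let $f=\nu-\pi$. We have $\|f\|_{H^{-m}}\lesssim R^{-m}$ and $|\widehat f|\le2$. Splitting frequencies at $R^2$ and using $m\ge d$ gives
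$$
\|f\|_{H^{1-m}}\lesssim R^{2-m}+R^{2-2m+d}\lesssim R^{2-m}.
$$
We use the standard product estimate
$$\|gg'\|_{H^\tau}\lesssim\|g\|_\infty\|g'\|_{H^\tau}+\|g'\|_\infty\|g\|_{H^\tau}\qquad(\tau\ge0).$$
It bounds the $H^{m-1}$ norms of $u\cdot\nabla\mathcal Su$ and $|u|^2$ by $C\|u\|_{C^2}\|u\|$. By (6) and $q\ge d+7$,
$$
|f(u\cdot\nabla\mathcal Su)|+|f(|u|^2)|
\lesssim R^{(d+7)/2-m}[u]\,\|u\|\le\rho^{1/2}[u]\,\|u\|.
$$
Integration by parts gives $\pi(u\cdot\nabla\mathcal Su)=-\|\mathcal Su\|_{L^2(\pi)}^2$. Also $\pi(|u|^2)\lesssim[u]^2$ by (6). By Young's inequality,
$$
\nu(u\cdot\nabla\mathcal Su)\le-\tfrac34[u]^2+C\rho\|u\|^2,
\qquad
\nu(|u|^2)\lesssim[u]^2+\rho\|u\|^2.\tag{7}
$$

Since $\|\nabla\mathcal Sw\|_\infty\lesssim\|w\|$, we have $\|Y\|^2\lesssim h^2\nu(|u|^2)$. Taylor's formula gives
$$
|\langle Y,u\rangle-h\,\nu(u\cdot\nabla\mathcal Su)|
\lesssim h^2R^{-m}\|u\|_{C^3}\,\nu(|u|)
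\lesssim h^2[u]\,\nu(|u|^2)^{1/2}.
$$
Combining these bounds with (7),
$$2\langle Y,u\rangle+2\|Y\|^2\le-(\tfrac32h-Ch^2)[u]^2+Ch\rho\|u\|^2.$$
The claim follows for small $h$. ∎

### 3.3 A long block

Let $\eta>0$ be a small constant, to be fixed in §3.4, and require $h_0\le\eta$. Constants in this subsection do not depend on $\eta$. Put
$$\Omega_R=\{x:\kappa(x)\le\kappa_*R^{-m}\}.$$
An *$R$-block* consists of $b=\lfloor\eta/(h\rho)\rfloor$ steps started from some $x\in\Omega_R$. Its duration satisfies
$$
\tfrac12\eta R^{2m-q}\le hb\le\eta R^{2m-q}.\tag{8}
$$
Let $\mathrm{id}+U_x$ be the composition of the $b$ maps $\mathrm{id}+hv_t$. The block ends at $F_R(x)=(x_i+U_x(x_i))_i$. Let
$$P_R(x)=(\widehat{\mu_x}(\xi))_{|\xi|\le R}$$
be the vector of low moments.

**Lemma 7.** If $\eta$ is small enough, then in every $R$-block
$$
\kappa_{t'}\le2\kappa_t\qquad(0\le t\le t'\le b).\tag{9}
$$
Moreover, for $x,y\in\Omega_R$ we have $\|U_x\|_{H^r}\lesssim\sqrt\eta$ and
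$$
\|U_x-U_y\|_{H^r}\lesssim\sqrt\eta\,\big(R^m|P_R(x)-P_R(y)|_\infty+\operatorname{dist}(x,y)\big).\tag{10}
$$

*Proof. One trajectory.* Apply Lemma 6 with $\nu=\mu_{x(t)}$, $v=v_t$ and $v'=0$. Then $Y=v_{t+1}-v_t$. As long as $\kappa_t\le2\kappa_*R^{-m}$, we obtain
$$\kappa_{t+1}^2+h[v_t]^2\le(1+Ch\rho)\kappa_t^2.$$
If $e^{C\eta}\le4$, induction shows that this holds throughout the block, and (9) follows. Summing, and then using (6), (8) and Cauchy–Schwarz, gives
$$
\sum_{t<b}h[v_t]^2\lesssim R^{-2m},
\qquad
\sum_{t<b}h\|v_t\|_{H^{r+1}}\lesssim\sqrt\eta\,R^{r-q/2}\le\sqrt\eta.\tag{11}
$$

*Two trajectories.* Let $v'_t$ be the fields of the trajectory started from $y$. Put
$$u_t=v_t-v'_t,\qquad \delta_t=\operatorname{dist}(x(t),y(t)),\qquad \delta_*=\max_{t\le b}\delta_t.$$
By (1), $u_{t+1}=u_t+Y+E$. Here $Y$ is as in Lemma 6 with $(\nu,v,v')=(\mu_{y(t)},v_t,v_t')$, and
$$
\langle E,w\rangle=(\mu_{x(t)}-\mu_{y(t)})\big((\mathcal Sw)\circ(\mathrm{id}+hv_t)-\mathcal Sw\big).
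$$
The integrand has Lipschitz constant at most $Ch\|v_t\|_{C^1}\|w\|_{C^3}$. Hence, by (6),
$$
|\langle E,u_t\rangle|\lesssim h\delta_tR^{d+3}[v_t][u_t],
\qquad
\|E\|\lesssim h\delta_tR^{(d+1)/2}[v_t].
$$
Expand $\|u_t+Y+E\|^2$ and use $\|Y+E\|^2\le2\|Y\|^2+2\|E\|^2$. Lemma 6 and Young's inequality give
$$
\|u_{t+1}\|^2+\tfrac h2[u_t]^2
\le(1+Ch\rho)\|u_t\|^2+ChR^{2d+6}[v_t]^2\delta_t^2.
$$
By the discrete Grönwall inequality and (11),
$$\sum_{t<b}h[u_t]^2\lesssim\|u_0\|^2+R^{2d+6-2m}\delta_*^2.$$
Set $Z=\sum_{t<b}h\|u_t\|_{H^r}$. By (6), (8) and $q/2=2d+4$,
$$
Z\lesssim R^{d+1}\sqrt\eta\,R^{m-2d-4}\big(\|u_0\|+R^{d+3-m}\delta_*\big)
=\sqrt\eta\,\big(R^{m-d-3}\|u_0\|+\delta_*\big).
$$
On the other hand,
$$\delta_{t+1}\le(1+Ch\|v_t\|_{C^1})\delta_t+h\|u_t\|_\infty,$$
so $\delta_*\lesssim\delta_0+Z$ by (11). For small $\eta$ we may therefore replace $\delta_*$ by $\delta_0$ in the bound on $Z$.

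Since $|\widehat{\mu_x}(\xi)-\widehat{\mu_y}(\xi)|\lesssim|\xi|\delta_0$, Lemma 5 gives
$$\|u_0\|\lesssim|P_R(x)-P_R(y)|_\infty+R^{1+d/2-m}\delta_0.$$
Thus $Z$ is bounded by a constant times the right side of (10).

*Composition.* The integer $r$ exceeds $d/2+1$. So $H^r$ is an algebra, and
$$\|w\circ(\mathrm{id}+U)\|_{H^r}\lesssim\|w\|_{H^r}$$
uniformly for $U$ in a small ball of $H^r$ (see [14]). Integrating $\nabla w$ along the segment from $U'$ to $U$ then gives
$$\|w\circ(\mathrm{id}+U)-w\circ(\mathrm{id}+U')\|_{H^r}\lesssim\|w\|_{H^{r+1}}\|U-U'\|_{H^r}$$
on that ball.

The displacement after $t$ steps satisfies $U^{t+1}=U^t+hv_t\circ(\mathrm{id}+U^t)$, with $U^0=0$. Induction and (11) give $\|U^t\|_{H^r}\lesssim\sqrt\eta$. Subtracting the recursions for $x$ and $y$ and applying Grönwall's inequality gives $\|U_x-U_y\|_{H^r}\lesssim Z$. ∎

### 3.4 Replacing a block by an injective map

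Given $\varepsilon\in(0,1)$, partition $\Omega_R$ into Borel *cells* on each of which $P_R$ varies by at most $\varepsilon R^{-m}$. A grid gives such a partition with at most
$$(CR^m/\varepsilon)^{CR^d}\tag{12}$$
cells.

For a Lipschitz map $G$ of $(\mathbb T^d)^N$, define almost everywhere
$$
\operatorname{Jac}G(z)=|\det\nabla G(z)|\,\frac{\pi^{\otimes N}(G(z))}{\pi^{\otimes N}(z)}.
$$

**Lemma 8.** If $\eta$ is a sufficiently small constant, then for each cell $\mathcal C$ there is a bi-Lipschitz map $G$ of $(\mathbb T^d)^N$ such that, for all $x\in\mathcal C$,
$$
\operatorname{dist}(G(z),F_R(x))\le2\operatorname{dist}(z,x)+\varepsilon,\tag{13}
$$
$$
\log\operatorname{Jac}G(z)\ge\sum_i j_{U_x}(x_i)-\log2-CN(\operatorname{dist}(z,x)+\varepsilon).\tag{14}
$$
The first bound holds for all $z$. The second holds outside a null set that does not depend on $x$.

*Proof.* Let $(e_\beta)$ be the real orthonormal trigonometric basis of $L^2(\mathbb T^d;\mathbb R^d)$. Let $\xi_\beta$ be the frequency of $e_\beta$, and put $\omega_\beta=\langle\xi_\beta\rangle^{-r}$. Since $r=d+2$,
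$$\sum_\beta\langle\xi_\beta\rangle\,\omega_\beta<\infty.\tag{15}$$
Write $U_x=\sum_\beta c_\beta(x)e_\beta$. By Lemma 7, with $\theta=C\sqrt\eta$,
$$
|c_\beta(x)|\le\theta\omega_\beta,
\qquad
|c_\beta(x)-c_\beta(y)|\le\theta\omega_\beta(\operatorname{dist}(x,y)+\varepsilon)
\qquad(x,y\in\mathcal C).
$$
For an arbitrary configuration $z$, use McShane's extension formula:
$$
\tilde c_\beta(z)=\inf_{y\in\mathcal C}\{c_\beta(y)+\theta\omega_\beta\operatorname{dist}(z,y)\},
\qquad
\tilde U_z=\sum_\beta\tilde c_\beta(z)e_\beta.
$$
The function $\tilde c_\beta$ is $\theta\omega_\beta$-Lipschitz. It is bounded by $C\theta\omega_\beta$, because configuration space has diameter at most $\sqrt d$. On $\mathcal C$ it differs from $c_\beta$ by at most $\theta\omega_\beta\varepsilon$. By (15), $\|\tilde U_z\|_{C^1}\lesssim\theta$ and
$$
\|\tilde U_z-U_x\|_{C^1}\lesssim\theta(\operatorname{dist}(z,x)+\varepsilon)
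\qquad(x\in\mathcal C).\tag{16}
$$

Define $G(z)_i=z_i+\tilde U_z(z_i)$. Its displacement is $\sum_\beta\tilde c_\beta(z)E_\beta(z)$, where $E_\beta(z)=(e_\beta(z_i))_i$. In the normalized norm, $E_\beta$ is bounded by $\sqrt2$ and is $C\langle\xi_\beta\rangle$-Lipschitz. The Lipschitz constants of the summands therefore add up to at most $C\theta$. For small $\theta$, the map $G$ multiplies distances by a factor between $1/2$ and $2$. Together with (16), this gives (13).

Outside a null set, all the $\tilde c_\beta$ are differentiable. Summability of the Lipschitz constants permits termwise differentiation there:
$$
\nabla G=I+D+M,\qquad
D=\operatorname{diag}\big((\nabla\tilde U_z)(z_i)\big)_i,\qquad
M=\sum_\beta E_\beta\otimes\nabla\tilde c_\beta.
$$
We have $\|D\|_{\rm op}\lesssim\theta$. Each summand of $M$ has rank at most one, so the *trace norm* of $M$ is at most $C\theta\sum_\beta\omega_\beta\lesssim\theta$, uniformly in $N$.

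A matrix $X$ of trace norm $\|X\|_1<1$ satisfies
$$|\det(I+X)|\ge\prod_j(1-|\lambda_j(X)|)\ge1-\|X\|_1.$$
Apply this to $X=(I+D)^{-1}M$. For small $\theta$ we get $|\det\nabla G|\ge\frac12\det(I+D)$, that is,
$$\log\operatorname{Jac}G(z)\ge\sum_i j_{\tilde U_z}(z_i)-\log2.$$
Finally, $U_x$ is bounded in $C^2$ because $r>d/2+2$. Hence
$$
|j_{\tilde U_z}(z_i)-j_{U_x}(x_i)|\lesssim\|\tilde U_z-U_x\|_{C^1}+|z_i-x_i|.
$$
Summing over $i$ and using (16) proves (14). ∎

From now on $\eta$ is fixed, and $h_0\le\eta$ is small enough for Lemmas 4 and 6.

### 3.5 Counting

Let $L$ be the least integer with $2^L\ge N^a$. Put $R_\ell=2^{\ell/m}$ for $0\le\ell\le L$, and $\bar R=R_L\asymp N^{a/m}$. The *level* of a configuration $x$ is the largest $\ell\le L$ such that $\kappa(x)\le\kappa_*2^{-\ell}$.

Cut each trajectory into blocks as follows. If the current configuration $x^j$ has level $\ell_j$, run an $R_{\ell_j}$-block and call its endpoint $x^{j+1}$. This is only bookkeeping and does not change the algorithm. Let $t_n$ be the number of steps in the first $n$ blocks, and put
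$$A_n=\sum_{t<t_n}h\kappa_t^2.$$
Both are functions of the initial configuration $x^0$.

**Lemma 9.** For every $n\ge1$,
$$
\int e^{NA_n/2}\,d\pi^{\otimes N}\le\exp\big(Cn\bar R^d(n+\log N)\big).
$$

*Proof.* Use cells with $\varepsilon=2^{-n}/N$. The *itinerary* of $x^0$ is the list of levels and cells of $x^0,\dots,x^{n-1}$. By (12), there are at most $\exp(Cn\bar R^d(n+\log N))$ itineraries.

Fix one, and let $G_0,\dots,G_{n-1}$ be the corresponding maps from Lemma 8. For $x^0$ with this itinerary, set $z^0=x^0$ and $z^{j+1}=G_j(z^j)$. By (13),
$$\operatorname{dist}(z^j,x^j)\le(2^j-1)\varepsilon.$$
The last terms in (14) therefore sum to at most a constant. Bi-Lipschitz maps preserve null sets, so the chain rule applies almost everywhere. Lemma 4 and (14) give
$$
e^{NA_n(x^0)/2}\le C\,2^n\operatorname{Jac}(G_{n-1}\circ\dots\circ G_0)(x^0)
$$
for almost every such $x^0$.

The composition is injective, so its Jacobian has $\pi^{\otimes N}$-integral at most one. Summing over itineraries proves the lemma. ∎

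**Lemma 10.** There is a constant $C_1$ such that every trajectory satisfies
$$n\le L+C_1\bar R^q\,(A_n+4^{-L}ht_n)\qquad\text{for all }n.$$

*Proof.* Call block $j$ *improving* if $\ell_{j+1}>\ell_j$. By (9), we always have $\ell_{j+1}\ge\ell_j-1$. If $n'$ of the first $n$ blocks are not improving, then at most $n'+L$ are improving. Thus $n\le2n'+L$.

A non-improving block of level $\ell<L$ ends with $\kappa>\kappa_*2^{-\ell-1}$. By (9), $\kappa_t\ge\frac14\kappa_*R_\ell^{-m}$ throughout that block. By (8), it contributes at least $cR_\ell^{-q}\ge c\bar R^{-q}$ to $A_n$.

A block of level $L$ contributes at least $c\bar R^{-q}$ to $4^{-L}ht_n$, again by (8). Hence $n'\lesssim\bar R^q(A_n+4^{-L}ht_n)$. ∎

**Conclusion of the proof.** Choose
$$n=\lceil L+C_1\bar R^q(3B+1)\rceil\le C_B\bar R^q.$$
If $A_n\le3B$, Lemma 10 gives $ht_n\ge4^L\ge N^{2a}$. Then $t_n\ge T$, and (4) holds. By Lemma 9 and Markov's inequality,
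$$
\pi^{\otimes N}(A_n>3B)\le\exp\big(-\tfrac32BN+C_B\bar R^{2q+d}\big).
$$
Since $2q+d=9d+16$ and $a(9d+16)<m$, we have $\bar R^{2q+d}=o(N)$. So the right side is at most $e^{-BN}$ for large $N$.

For independent initial particles with law $\mu_0$, and any $B'<B$, the failure probability is consequently at most
$$
\mu_0^{\otimes N}\Big(\frac1N\sum_i\log\frac{d\mu_0}{d\pi}(x_i)>B'\Big)+e^{-(B-B')N}.
$$
If $\mathrm{KL}(\mu_0\|\pi)<B'<B$, this tends to zero by the law of large numbers. If $d\mu_0/d\pi\le e^{B-1}$, take $B'=B-1$. This proves Theorem 1. ∎

## 4. The Gaussian kernel on $\mathbb R^d$

Assume Setting (G). The power-series expansion of the Gaussian kernel and Cauchy–Schwarz show that every $w\in\mathcal H$ extends to an entire function with
$$
|w(z)|\le\|w\|\,e^{|\operatorname{Im}z|^2/\sigma^2}\qquad(z\in\mathbb C^d).\tag{17}
$$
In particular, $\|w\|_{C^j(\mathbb R^d)}\lesssim_j\|w\|$.

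On $\mathbb B_{\Lambda+1}$ we therefore have $|\mathcal Sw|+|\nabla\mathcal Sw|\lesssim\Lambda\|w\|$. By (1),
$$
\kappa(x)\lesssim\Lambda,\qquad
\|v_{\mu_x}-v_{\mu_y}\|\lesssim\Lambda\operatorname{dist}(x,y)
\qquad(x,y\in\mathbb B_{\Lambda+1}^N).\tag{18}
$$

**Lemma 11 (confinement).** Every step of (2) satisfies $|x_i(t+1)|\le\max(|x_i(t)|,\Lambda)$.

*Proof.* Let $p=x_i(t)$, and put $\omega=N^{-1}\sum_jk(p,x_j)\in[1/N,1]$. Since $\nabla V$ is Lipschitz,
$$
v_t(p)=\omega\,(-\nabla V(p)+e),
\qquad
|e|\lesssim\frac{\sum_jk(p,x_j)|p-x_j|}{\sum_jk(p,x_j)}.
$$
The denominator is at least one. Each term of the numerator with $|p-x_j|\ge2\sigma\sqrt{\log N}$ is $O(1/N)$. Thus $|e|\le C\sqrt{\log N}$, with $C$ independent of $C_0$.

If $C_0$ is large and $|p|\ge\Lambda/2$, then
$$p\cdot(-\nabla V(p)+e)\le-\tfrac\alpha2|p|^2,\qquad |-\nabla V(p)+e|\le C|p|.$$
For small $h$ the step therefore decreases $|p|$. If $|p|\le\Lambda/2$, the step has length at most $Ch\Lambda\le\Lambda/2$. ∎

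### 4.1 Proof of Theorem 2

A *block* now means the steps between two consecutive perturbations. Put $n_*=\lceil N^{5/2}\rceil$. The first $n_*+1$ perturbations move each particle by at most one in total. By Lemma 11, the particles stay in $\mathbb B_{\Lambda+1}$ through the first $n_*$ blocks.

By (18), we may choose $c_0$ so that $h\kappa_t\le c_1$ there. Every completed block then has
$$c_1\le\sum h\kappa_t\le2c_1.$$
Again by (18), only $O(N^2\Lambda)<n_*$ blocks are completed in $T$ steps.

**A net of block maps.** Let $\mathcal D$ be the set of compositions of maps $\mathrm{id}+w_t$ with $w_t\in\mathcal H$ and $\sum_t\|w_t\|\le2c_1$. For small $c_1$, (17) and induction show that every $\Phi\in\mathcal D$ satisfies
$$|\Phi(z)-z|\le2ec_1\qquad\text{when }|\operatorname{Im}z|\le\sigma/2.$$
Cauchy's estimates give $\|\nabla\Phi-I\|_{\rm op}\le1/2$ on $\mathbb R^d$. So $\Phi$ is a diffeomorphism.

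Put $\delta=\varepsilon/N$. Cover $\mathbb B_{\Lambda+1}$ by $O(\Lambda^d)$ cubes of small constant side. On each cube, the Taylor series of $\Phi-\mathrm{id}$ converges geometrically in $C^1$. To specify it within $\delta/2$, it suffices to give $O((\log N)^d)$ coefficients with $O(\log N)$ bits each. Thus $\mathcal D$ has a $\delta$-net $\mathcal N\subset\mathcal D$ in $C^1(\mathbb B_{\Lambda+1})$ with
$$\log|\mathcal N|\lesssim\Gamma:=(\log N)^{3d/2+1}.$$

**An exponential moment.** Let $X^0$ be the configuration after the initial perturbation. Let $X^j$ be the configuration after the perturbation that ends the $j$th block, if that block is completed. A completed block started at $x$ applies one map $\Phi_x\in\mathcal D$ to all the particles. Define
$$W_n=\prod_{j<n}\prod_i\det\nabla\Phi_{X^j}(X^j_i),$$
with $W_n=0$ if fewer than $n$ blocks are ever completed. Let $g_n$ be the density of the measure $E\mapsto\mathbb E[W_n;X^n\in E]$.

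Let $\varphi_\varepsilon$ be the uniform density on $[-\varepsilon,\varepsilon]^{Nd}$. If $\Psi\in\mathcal N$ is within $\delta$ of $\Phi_x$, then
$$
\varphi_\varepsilon(y-\Phi_x(x))\le(1+1/N)^{Nd}\varphi_{\varepsilon+\delta}(y-\Psi(x)),
\qquad
\prod_i\det\nabla\Phi_x(x_i)\le C\prod_i\det\nabla\Psi(x_i).
$$
Here maps act on configurations particle by particle. For $n<n_*$, a change of variables gives
$$
g_{n+1}(y)\le C\|g_n\|_\infty\sum_{\Psi\in\mathcal N}\int\varphi_{\varepsilon+\delta}(y-\Psi(x))\prod_i\det\nabla\Psi(x_i)\,dx
=C|\mathcal N|\,\|g_n\|_\infty.
$$
We have $\|g_0\|_\infty=(2\varepsilon)^{-Nd}$, and $g_n$ is supported in $\mathbb B_{\Lambda+1}^N$. Hence
$$\mathbb EW_n\le\exp(Cn\Gamma+CN\log N).$$
By Markov's inequality and a union bound, with probability at least $1-e^{-N}$,
$$\log W_n\lesssim n\Gamma+N\log N\qquad\text{for all }n\le n_*.\tag{19}$$

**Conclusion.** Let $n$ blocks be completed in the first $T$ steps, and put $A=\sum_{t<T}h\kappa_t^2$. Apply Lemma 4 to each completed block. For each particle, the terms involving $V$ telescope to $O(\Lambda^2)$, with an additional error $O(\Lambda)$ from the perturbations. The unfinished block contributes $O(\Lambda)$ to $A$. On the event (19), it follows that
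$$A\lesssim\log N+n\Gamma/N.$$
By Cauchy–Schwarz,
$$c_1n\le\sum_{t<T}h\kappa_t\le\sqrt{hTA}\lesssim N\sqrt A.$$
Thus $A\lesssim\log N+\Gamma\sqrt A$, and so $A\lesssim\Gamma^2$. Dividing by $hT\ge N^2$ proves Theorem 2. ∎

### 4.2 Proof of Theorem 3

We first show that a matrix with quickly decaying singular values cannot stabilize a matrix of large trace. The argument is a variant of Jensen's formula, akin to Bode's sensitivity integral in control theory.

**Lemma 12.** Let $D$ and $M$ be real square matrices such that every eigenvalue of $D+M$ has nonpositive real part. Let $s_j(M)$ be the singular values of $M$. If $\vartheta>0$ and $\vartheta\ge2\|D\|_{\rm op}$, then
$$
\operatorname{tr}D\le2\vartheta\sum_j\log\big(1+2s_j(M)/\vartheta\big).
$$

*Proof.* For $\lambda\in\mathbb C$, let $J(\lambda)$ be the average over the angle $\phi$ of
$$(1+\cos\phi)\log\big|1-\lambda/(\vartheta e^{i\phi})\big|.$$
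Expanding the logarithm gives
$$
J(\lambda)=
\begin{cases}
-\operatorname{Re}\lambda/(2\vartheta),&|\lambda|\le\vartheta,\\[2pt]
\log(|\lambda|/\vartheta)-\frac\vartheta2\operatorname{Re}(1/\lambda),&|\lambda|>\vartheta.
\end{cases}
$$
So $J\ge0$ at every eigenvalue of $D+M$, while the sum of $J$ over the eigenvalues of $D$ is $-\operatorname{tr}D/(2\vartheta)$. Put
$$
f(z)=\frac{\det(z-D-M)}{\det(z-D)}=\det\big(I-(z-D)^{-1}M\big).
$$
The average of $(1+\cos\phi)\log|f(\vartheta e^{i\phi})|$ is therefore at least $\operatorname{tr}D/(2\vartheta)$.

On $|z|=\vartheta$ we have $\|(z-D)^{-1}\|_{\rm op}\le2/\vartheta$, and hence $|f(z)|\le\prod_j(1+2s_j(M)/\vartheta)$. The weight $1+\cos\phi$ is nonnegative with mean one, so the claim follows. ∎

Let $F$ be the one-step map (2). It is $C^1$ and, by Lemma 11, maps $\mathbb B_\Lambda^N$ into itself. By (18) and the choice of $h$, we have $\|\nabla F-I\|_{\rm op}\le1/2$ on the convex set $\mathbb B_{\Lambda+1}^N$. So $F$ is bi-Lipschitz there.

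Call a fixed point *unstable* if $\nabla F$ has an eigenvalue of modulus greater than one at that point. By the center-stable manifold theorem, an unstable fixed point has a neighborhood such that the points whose orbits remain in it form a null set. Countably many such neighborhoods cover all the unstable fixed points, and preimages of null sets under $F$ are null. Thus almost no initial configuration converges to an unstable fixed point. This is the argument of [15].

It remains to bound $\kappa=\kappa(x)$ at a fixed point $x\in\mathbb B_\Lambda^N$ that is not unstable. We may assume $\kappa\ge1/N$. With $v=v_{\mu_x}$, write
$$\nabla F(x)=I+h(D+M),\qquad D=\operatorname{diag}(\nabla v(x_i))_i.$$
Here $M$ is the derivative of $y\mapsto v_{\mu_y}\in\mathcal H$ at $x$, followed by the evaluation map $w\mapsto(w(x_i))_i$.

Every eigenvalue $\lambda$ of $D+M$ satisfies $|1+h\lambda|\le1$, so $\operatorname{Re}\lambda\le0$. Since $v(x_i)=0$ for all $i$, identity (1) gives
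$$\operatorname{tr}D=\sum_i\mathcal Sv(x_i)=N\kappa^2.$$
Also $\|D\|_{\rm op}\lesssim\kappa$.

For $|p|\le\Lambda$, (17) bounds $\zeta\mapsto w(\zeta p)$ by $e^{4\Lambda^2/\sigma^2}\|w\|$ on the disc $|\zeta|\le2$. Thus the Taylor polynomial of $w$ of degree $n$ approximates $w$ on $\mathbb B_\Lambda$ within $N^C2^{-n}\|w\|$. By (18), $M$ is within $N^C2^{-n}$ of a matrix of rank at most $d(n+1)^d$. Consequently
$$s_j(M)\le N^Ce^{-cj^{1/d}}.$$

Apply Lemma 12 with $\vartheta=C\kappa\gtrsim1/N$. It gives
$$
N\kappa^2\lesssim\kappa\sum_j\log\big(1+N^Ce^{-cj^{1/d}}\big)\lesssim\kappa\,(\log N)^{d+1}.
$$
Dividing by $N\kappa$ proves Theorem 3. ∎
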